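\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Short proofs for nearly commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadyrsizova proved that, in positive characteristic, the algebraic set of
pairs of $3\times3$ matrices with diagonal commutator is $F$-pure, as are its
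two components and their intersection. We obtain this theorem by inspection:
once six variables are set to zero, the six equations have coprime squarefree
leading terms. We also give short proofs that, for all sizes and in all
characteristics, the defining ideal is radical and the two components meet in
an irreducible set.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Two square matrices \emph{nearly commute} if their commutator is diagonal. This
paper concerns the singularities of the set of all such pairs. We begin with
the notation and the earlier results.

\begin{notation}\label{not}
Fix a field $K$ and an integer $n\ge3$. Let $R=K[X,Y]$ be the polynomial ring in
the entries of two generic $n\times n$ matrices $X=(x_{ij})$ and $Y=(y_{ij})$.
Write $[X,Y]=XY-YX=(u_{ij})$, and put
\[
I=(u_{ij}\mid i\ne j),\qquad J=(u_{ij}\mid 1\le i,j\le n).
\]
\end{notation}

The ideal $P=\Rad(J)$ of the commuting variety is prime, by \cite{MT55} and
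\cite{G61}. Knutson showed that $R/I$ is a reduced complete intersection over
$\mathbb{C}$, and conjectured that it has just one further component. Young
confirmed this.

\begin{theorem}[\cite{Kn05}, \cite{Y11}]\label{KY}
In every characteristic, $R/I$ is a complete intersection of dimension $n^2+n$,
and $I$ has exactly two minimal primes, one of which is $P$.
\end{theorem}

The second minimal prime is denoted by $Q$, and $\V(Q)$ is called the
\emph{skew component}. With Theorem~\ref{KY} as her starting point,
Kadyrsizova \cite{Ka18} established the three theorems below. We give a new
proof of each, and assume no result of \cite{Ka18}. The first is the main one.

\begin{theorem}\label{main}
If $K$ has characteristic $p>0$ and $n=3$, then $R/I$, $R/P$, $R/Q$ and
$R/(P+Q)$ are $F$-pure.
\end{theorem}

\begin{theorem}\label{rad}
For every $K$ and $n$, the ideal $I$ is radical.
\end{theorem}

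\begin{theorem}\label{irr}
For every $K$ and $n$, the ideal $\Rad(P+Q)$ is prime.
\end{theorem}

The only earlier proof of Theorem~\ref{main} that we know of is the one in
\cite{Ka18}. It computes a coefficient of $\prod_{i\ne j}u_{ij}^{p-1}$ by
solving a system of eighteen linear equations. The outcome is an alternating
triple sum of products of binomial coefficients, which is then evaluated by
induction. We use a different monomial, which becomes a leading term after a
specialization, so that there is nothing to sum. Our proof is self-contained,
and needs Theorem~\ref{KY} only to give a meaning to the letter $Q$.

The general method is known. Squarefree leading terms are a standard source of
Frobenius splittings \cite{Kn09}. Kadyrsizova and Yerlanov \cite{KY22} and Chau
\cite{Ch23} set variables to zero and isolate a monomial in their work on the
diagonal and anti-diagonal entries of $[X,Y]$. What is new here is a
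specialization and an order that work for the off-diagonal entries.

Theorems~\ref{rad} and~\ref{irr} both come from a description of the singular
points of $R/I$, Lemma~\ref{jac}. It replaces the elimination over a discrete
valuation ring and the Jordan block determinants of \cite{Ka18}. The last
section, which the three proofs do not use, shows that Theorem~\ref{main} does
not extend to all $n$ in any characteristic.

\section{$F$-purity}

A ring of characteristic $p$ is \emph{$F$-pure} if its Frobenius map is pure.
This holds whenever there is an additive map $\varphi$ from the ring to itself
with
\begin{equation}\label{split}
\varphi(1)=1,\qquad \varphi(r^ps)=r\varphi(s)\quad\text{for all } r,s,
\end{equation}
since such a map splits the Frobenius map. The ring is then reduced, because
$r=\varphi(r^p)$. The following lemma is standard; see \cite{F83} and
\cite[Chapter 1]{BK05}. We include its proof.

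\begin{lem}\label{fed}
Let $S$ be a polynomial ring over a field $K$ of characteristic $p>0$. Let
$\fa=(f_1,\dots,f_c)$, where the $f_i$ are forms of positive degree, and put
$f=f_1\cdots f_c$. Suppose that $\mu^{p-1}$ has coefficient $1$ in $f^{p-1}$
for some squarefree monomial $\mu$. Then $S/\fa$ is $F$-pure, and so is the
quotient of $S$ by any sum of minimal primes of $\fa$.
\end{lem}

\begin{proof}
Choose a basis of $K$ over $K^p$ that contains $1$. The products of its members
with the monomials having all exponents less than $p$ form a basis of $S$ over
$S^p$, and $\mu^{p-1}$ belongs to this basis. Let $\pi(s)$ be the $p$th root of
the coordinate of $s$ at $\mu^{p-1}$, and set $\varphi(s)=\pi(f^{p-1}s)$. All
terms of $f^{p-1}$ have the same degree as $\mu^{p-1}$, so no other term
contributes to $\pi(f^{p-1})$. Hence $\varphi$ satisfies \eqref{split}.

It remains to see that $\varphi$ preserves the ideals in question, for then it
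passes to the quotients. We have
$\varphi(f_is)=f_i\,\pi\bigl((f/f_i)^{p-1}s\bigr)$, so
$\varphi(\fa)\subseteq\fa$. In particular $\fa$ is radical. Given a minimal
prime $\fp$ of $\fa$, choose $r\notin\fp$ that lies in all the other minimal
primes. For $s\in\fp$ we have $r^ps\in\fa$, so
$r\varphi(s)=\varphi(r^ps)\in\fp$ and $\varphi(s)\in\fp$. Finally, $\varphi$ is
additive, so it preserves sums of minimal primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $x_{11},x_{21},x_{33},y_{11},y_{12},y_{22}$ equal to zero, so that
\[
X=\begin{bmatrix}0&x_{12}&x_{13}\\0&x_{22}&x_{23}\\x_{31}&x_{32}&0\end{bmatrix},
\qquad
Y=\begin{bmatrix}0&0&y_{13}\\y_{21}&0&y_{23}\\y_{31}&y_{32}&y_{33}\end{bmatrix}.
\]
The generators of $I$ become
\begin{align*}
\bar u_{12}&=-\underline{x_{32}y_{13}}+x_{13}y_{32},\\
\bar u_{32}&=-\underline{x_{22}y_{32}}-x_{12}y_{31}-x_{32}y_{33},\\
\bar u_{21}&=\phantom{-}\underline{x_{23}y_{31}}-x_{31}y_{23}+x_{22}y_{21},\\
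\bar u_{31}&=-\underline{x_{31}y_{33}}+x_{32}y_{21},\\
\bar u_{23}&=-\underline{x_{13}y_{21}}+x_{22}y_{23}+x_{23}y_{33},\\
\bar u_{13}&=\phantom{-}\underline{x_{12}y_{23}}+x_{13}y_{33}.
\end{align*}
The underlined monomials are the leading ones for a lexicographic order that
begins
\[
y_{13}>y_{32}>y_{31}>x_{31}>y_{21}>y_{23}>\cdots.
\]
They involve twelve different variables, so their product $\mu$ is squarefree.
The leading term of $\prod_{i\ne j}\bar u_{ij}^{\,p-1}$ is $\mu^{p-1}$, with
coefficient $1$. None of the variables set to zero occurs in $\mu$, so
$\mu^{p-1}$ also has coefficient $1$ in $\prod_{i\ne j}u_{ij}^{p-1}$.
Lemma~\ref{fed} now gives all four assertions.
\end{proof}

\section{Irreducibility of $P+Q$}

From now on $K$ is algebraically closed. This is no loss for
Theorems~\ref{rad} and~\ref{irr}. Indeed, by Theorem~\ref{KY} over $K$ and over
$\overline K$, the radicals of the extensions of $P$ and $Q$ are the two
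minimal primes over $\overline K$. Moreover, every ideal of $R$ is the
contraction of its extension, and radical and prime ideals contract to radical
and prime ideals.

\begin{definition}
For $A,B\in M_n(K)$, let $\cZ(A,B)$ be the space of matrices with zero diagonal
that commute with both $A$ and $B$. Let $\cP(X)$ be the determinant of the
matrix whose columns are the diagonals of $X^0,X^1,\dots,X^{n-1}$.
\end{definition}

A matrix $A$ is \emph{regular} if each eigenvalue has a single Jordan block.
This is an open condition. The matrices that commute with a regular $A$ are the
polynomials in $A$ of degree less than $n$.

The first lemma is the usual trace form computation; compare the argument
leading to Tao's conjecture in the last section of \cite{Kn05}.

\begin{lem}\label{jac}
At $(A,B)$, the Jacobian matrix of the generators $u_{ij}$ of $I$ has rank
$n^2-n-\dim\cZ(A,B)$. In particular, if $(A,B)\in\V(I)$ and $\cZ(A,B)=0$, then
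the local ring of $R/I$ at $(A,B)$ is regular, and $(A,B)\notin\V(P+Q)$.
\end{lem}

\begin{proof}
The linear combinations of the generators are the polynomials $\tr(Z[X,Y])$,
where $Z$ has zero diagonal. The differential of such a polynomial at $(A,B)$ is
\[
(A',B')\longmapsto \tr([B,Z]A')+\tr([Z,A]B').
\]
It vanishes exactly when $Z\in\cZ(A,B)$, which gives the rank. The rest follows
from the Jacobian criterion and the fact that a regular local ring is a domain.
\end{proof}

The next lemma is due to Young. We supply a short proof.

\begin{lem}[\cite{Y11}]\label{poly}
The polynomial $\cP(X)$ is irreducible.
\end{lem}

\begin{proof}
Write $\cP=F_1\cdots F_r$ with $F_1,\dots,F_r$ irreducible forms. On diagonal
matrices $\cP$ restricts to $\prod_{i<j}(x_{jj}-x_{ii})$. So each of these
linear factors divides the restriction of exactly one $F_m$, and each $F_m$
receives at least one of them.

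Take distinct indices $i,j,k$, and set to zero all off-diagonal variables
except $x_{ij}$ and $x_{ji}$. Let $\chi(t)=(t-x_{ii})(t-x_{jj})-x_{ij}x_{ji}$.
Wherever $\chi(x_{kk})=0$, the specialized matrix is annihilated by
$\chi(t)\prod_{l\ne i,j,k}(t-x_{ll})$, which has degree $n-1$, so $\cP$
vanishes there. Thus the irreducible quadric $\chi(x_{kk})$ divides the
specialization of some $F_m$, and this $F_m$ receives both $x_{kk}-x_{ii}$ and
$x_{kk}-x_{jj}$. Any two linear factors that share an index therefore go to the
same $F_m$. Hence $r=1$.
\end{proof}

As in \cite{Ka18}, we get a lower bound on dimensions from Hartshorne's theorem
\cite[Proposition 2.1]{H62}: a Noetherian local ring with disconnected
punctured spectrum has depth at most one.

\begin{lem}\label{dim}
Every component of $\V(P+Q)$ has dimension at least $n^2+n-1$.
\end{lem}

\begin{proof}
Localize $R/I$ at a minimal prime of $P+Q$. The punctured spectrum is the
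disjoint union of the nonempty closed sets defined by $P$ and $Q$. The
localization is Cohen--Macaulay by Theorem~\ref{KY}, so its dimension is at
most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irr}]
The set $\V(P+Q)$ contains the origin. Let $T$ be any of its components, and
let $W$ be the closure of
\[
\{(A,g(A))\mid \cP(A)=0,\ g\in K[t],\ \deg g<n\}.
\]
By Lemma~\ref{poly}, $W$ is irreducible of dimension at most $n^2+n-1$. We show
that $T=W$.

Suppose first that $A$ is regular for some $(A,B)\in T$. Such pairs are then
dense in $T$. For each of them, $B$ is a polynomial in $A$ of degree less than
$n$. So is a nonzero element of $\cZ(A,B)$, which exists by Lemma~\ref{jac}.
That element has zero diagonal, so $\cP(A)=0$. Hence $T\subseteq W$, and $T=W$
by Lemma~\ref{dim}.

We exclude the other case by the familiar count of commuting pairs. Fix a
Jordan type with $m$ distinct eigenvalues. The Jordan matrices $A_\lambda$ of
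this type are parametrized by an open set $\Lambda\subseteq K^m$, and they all
have the same centralizer $C$. The commuting pairs whose first matrix has this
type form the image of
\[
GL_n\times\Lambda\times C\longrightarrow M_n\times M_n,\qquad
(U,\lambda,B)\longmapsto(UA_\lambda U^{-1},UBU^{-1}).
\]
The unit group of $C$ has dimension $\dim C$, and it acts freely on each fiber
by $H\cdot(U,\lambda,B)=(UH^{-1},\lambda,HBH^{-1})$. So the closure $\Sigma$ of
the image is irreducible of dimension at most $n^2+m$.

There are finitely many types. If $A$ is never regular on $T$, then
$T\subseteq\Sigma$ for some non-regular type, and so $m\le n-1$.
Lemma~\ref{dim} forces $m=n-1$ and $T=\Sigma$. A non-regular Jordan matrix with
$n-1$ distinct eigenvalues is diagonal. Thus $T$ contains a pair
$(A_\lambda,B)$ in which $B$ is diagonal with distinct entries. Only diagonal
matrices commute with $B$, so $\cZ(A_\lambda,B)=0$. This contradicts
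Lemma~\ref{jac}.
\end{proof}

Together with Theorem~\ref{main}, this recovers another result of \cite{Ka18}.

\begin{cor}
If $n=3$, then $P+Q$ is prime over any field of positive characteristic. \qed
\end{cor}

\section{The ideal of nearly commuting matrices is radical}

We show that $R/I$ has a regular point on each component. Knutson \cite{Kn05}
applied this strategy to a degeneration of $R/I$ over $\mathbb{C}$. With
Lemma~\ref{jac} it applies to $R/I$ itself, in any characteristic.

\begin{proof}[Proof of Theorem~\ref{rad}]
A complete intersection has no embedded primes. By Theorem~\ref{KY} and
Lemma~\ref{jac}, it is therefore enough to find a point with $\cZ(A,B)=0$ on
each of $\V(P)$ and $\V(Q)$.

On $\V(P)$, take $A=0$ and $B$ diagonal with distinct entries.

For $\V(Q)$, let $E_{ij}$ denote the matrix units, and take
\[
A=E_{12}+E_{23}+\dots+E_{n-1,n},\qquad B=E_{21}.
\]
Then $[A,B]=E_{11}-E_{22}$ is diagonal and nonzero, so $(A,B)\in\V(Q)$. Since
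$A$ is regular, any $Z\in\cZ(A,B)$ has the form $c_1A+\dots+c_{n-1}A^{n-1}$.
The second row of $ZB$ is zero, and the second row of $BZ$ is
$(0,c_1,\dots,c_{n-1})$. Hence $Z=0$.
\end{proof}

\section{Conjectures}

It was conjectured in \cite{Ka18} that $R/I$ is $F$-pure for all $n$. This
fails for $n=4$ and $p=2$; see \cite{KY22} and \cite[Theorem 1.1]{Ch23}.
Lemma~\ref{jac} shows that it fails in every characteristic. We use Guralnick's
large families of commuting triples \cite{Gu92}. Commuting triples also
underlie the study of jets of the commuting scheme in \cite{SS09}.

\begin{prop}
Let $K$ be algebraically closed of characteristic $p>0$, and let $n=4s$ with
$s\ge8$. Then $R/I$ is not $F$-pure.
\end{prop}

\begin{proof}
Assume that $R/I$ is $F$-pure. Let $T$ be an irreducible closed set of triples
of pairwise commuting matrices. Let $\Sigma$ be the closure of its projection
to the first two factors, $\fq\subset R$ the prime of $\Sigma$, and
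$r=\dim T-\dim\Sigma$. Each pair $(A,B)$ in the projection has a common
centralizer of dimension at least $r$, so $\dim\cZ(A,B)\ge r-n$. By
Lemma~\ref{jac}, the Jacobian matrix has rank at most $(n^2-n)-(r-n)$ modulo
$\fq$.

As $K$ is perfect, this rank is the dimension of the image of $IR_\fq$ in
$\fq R_\fq/\fq^2R_\fq$. So $IR_\fq$ is generated by a regular sequence of
length $n^2-n$ with at least $r-n$ members in $\fq^2R_\fq$. The product $g$ of
this sequence has order at least $n^2-2n+r$. Fedder's criterion for complete
intersections \cite{F83} says that $F$-purity of $(R/I)_\fq$ is equivalent to
$g^{p-1}\notin\fq^{[p]}R_\fq$. Thus the order of $g$ is at most
$\dim R_\fq=2n^2-\dim\Sigma$, which gives
\begin{equation}\label{triples}
\dim T\le n^2+2n=16s^2+8s.
\end{equation}

Now consider the nilpotent matrices with $s\times s$ blocks
\[
L(a,b,c,d)=\begin{bmatrix}0&a&b&c\\0&0&a&0\\0&0&0&0\\0&0&d&0\end{bmatrix}.
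\]
The only possibly nonzero block of $L(a,b,c,d)L(a',b',c',d')$ is $aa'+cd'$, in
position $(1,3)$. So all these matrices commute with $A=L(1,0,0,0)$, and the
commuting pairs among them form a set of dimension at least $8s^2-s^2$. The
matrix $A$ has $s$ Jordan blocks of size $3$ and $s$ of size $1$, so its
conjugacy class has dimension $16s^2-6s^2$. Conjugating, and adding a scalar to
each of the three matrices, we get a set of commuting triples of dimension at
least $17s^2+3$. For $s\ge8$ this contradicts \eqref{triples}.
\end{proof}

\begin{thebibliography}{MT55}

\bibitem[BK05]{BK05} M. Brion and S. Kumar, \emph{Frobenius splitting methods
in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Ch23]{Ch23} T. Chau, \emph{The $F$-regularity of algebraic sets
related to commutator matrices}, arXiv:2305.15487.

\bibitem[F83]{F83} R. Fedder, \emph{$F$-purity and rational singularity},
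Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem[G61]{G61} M. Gerstenhaber, \emph{On dominance and varieties of
commuting matrices}, Ann. of Math. 73 (1961), 324--348.

\bibitem[Gu92]{Gu92} R. Guralnick, \emph{A note on commuting pairs of
matrices}, Linear and Multilinear Algebra 31 (1992), 71--75.

\bibitem[H62]{H62} R. Hartshorne, \emph{Complete intersections and
connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem[Ka18]{Ka18} Z. Kadyrsizova, \emph{Nearly commuting matrices},
J. Algebra 497 (2018), 199--218; arXiv:1705.10957.

\bibitem[KY22]{KY22} Z. Kadyrsizova and M. Yerlanov, \emph{Algebraic sets
defined by the commutator matrix}, J. Algebra (2022); arXiv:2006.13514.

\bibitem[Kn05]{Kn05} A. Knutson, \emph{Some schemes related to the commuting
variety}, J. Algebraic Geom. 14 (2005), 283--294.

\bibitem[Kn09]{Kn09} A. Knutson, \emph{Frobenius splitting, point-counting, and
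degeneration}, arXiv:0911.4941.

\bibitem[MT55]{MT55} T. Motzkin and O. Taussky, \emph{Pairs of matrices with
property L. II}, Trans. Amer. Math. Soc. 80 (1955), 387--401.

\bibitem[SS09]{SS09} B. A. Sethuraman and K. \v{S}ivic, \emph{Jet schemes of
the commuting matrix pairs scheme}, arXiv:0902.3467.

\bibitem[Y11]{Y11} H.-W. Young, \emph{Components of algebraic sets of commuting
and nearly commuting matrices}, Ph.D. thesis, University of Michigan, 2011.

\end{thebibliography}

\end{document}
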